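\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\def\WW{\mathcal{W}}
\def\eps{\varepsilon}
\def\sub{\text{\sf sub}}

\title{\bf Local commonness depends on the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents\bigskip

\begin{abstract}
A graph is {\it locally common} if no small perturbation of the random
$2$-coloring has fewer monochromatic copies of it. Cs\'oka, Hubai and Lov\'asz
showed that $K_4$ is an obstruction to this property, and asked whether the
property depends on the norm in which the perturbation is measured.

We show that it does, and determine how, for all graphs containing a $4$-cycle.
In the $L_\infty$ norm, $K_4$ is the only obstruction. In the $L_r$ norms
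$(1\le r<\infty)$ there is exactly one more: an explicit expression in the
triangle counts and degrees must not exceed $4+2\sqrt2$ times the number of
$4$-cycles. In the cut norm we find two further inequalities, which are
necessary, and are sufficient when strict. The three notions are all different.
\end{abstract}

\section{Introduction}

By a theorem of Goodman \cite{Good}, in every red-blue coloring of the edges of
a large complete graph, asymptotically at least a quarter of the triangles are
monochromatic. A random coloring attains this bound. More generally, a graph
$F$ is called {\it common} if
\[
t(F,G)+t(F,\overline G)\ge\bigl(1+o(1)\bigr)2^{1-|E(F)|}
\qquad(|V(G)|\to\infty),
\]
where $t(F,G)$ is the probability that a random map $V(F)\to V(G)$ is a
homomorphism. (Our graphs are simple, and graphs whose copies we count have no
isolated nodes.)

The first graphs shown not to be common were the triangle with a pendant edge
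(Sidorenko \cite{Sid}) and $K_4$ (Thomason \cite{Tho}). Jagger,
\v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST} extended the second example
to all graphs containing $K_4$. On the other side, there are common graphs of
every chromatic number \cite{KVW}. No characterization is in sight. Even for
bipartite graphs the question is open, and Sidorenko's conjecture, which would
have settled it, was recently disproved \cite{OAI}.

It is natural to ask first whether the random coloring is a {\it local} minimum.
For Sidorenko's problem the local question is well understood. Lov\'asz
\cite{Lov2011} proved that every bipartite graph is locally Sidorenko, and Fox
and Wei \cite{FW} showed that this holds precisely for forests and graphs of even
girth. These results are valid in the cut norm, where the neighborhoods are the
largest.

Less is known about commonness. Cs\'oka, Hubai and Lov\'asz \cite{CHL} called
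$F$ {\it weakly locally common} if the random coloring is a local minimum along
each line through it, and {\it locally common} if it is a local minimum in the
$L_\infty$ norm. They proved that every graph containing a $4$-cycle has the weak
property, while no graph containing $K_4$ has the stronger one. The weak
property was studied further by Hancock, Kr\'al', Krnc and Volec \cite{HKKV}.
The problem of characterizing locally common graphs was raised by Kr\'al', Noel,
Norin, Volec and Wei \cite{KNNVW}. It was asked in \cite{CHL} what happens in
other norms, and in particular whether the $L_\infty$ norm and the cut norm lead
to the same class of graphs.

We answer these questions for graphs containing a $4$-cycle. Let $F$ have $m$
edges, $\Delta$ triangles and $q\ge1$ cycles of length $4$. Let $w$ be the number
of its paths with two edges, $s$ the number of its {\it paws} (triangles with a
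pendant edge), $D$ the number of pairs of edge-disjoint triangles, and $b$ the
number of its {\it bowties} (pairs of triangles with exactly one common node). Put
\begin{equation}\label{EQ:AB}
\alpha=\frac{\Delta^2(m-3)^2}{2m(m-1)}-D,\qquad \beta=\frac{s^2}{4w}-b .
\end{equation}
Suppose that $F$ contains no $K_4$. We prove in Theorem \ref{THM:MAIN} that $F$
is always locally common in $L_\infty$; that it is locally common in $L_r$
$(r<\infty)$ if and only if $\beta<(4+2\sqrt2)q$; and that in the cut norm the
answer is decided by comparing $\max(\alpha,\beta/2)$ with $q$. The last part
also gives a necessary condition for being common in the usual sense.

The proof finds all subgraphs that contribute to the leading order near the
random coloring. For bipartite graphs this was done in \cite{Lov2011}, whose
method of estimating signed densities we follow. With triangles present, there
are infinitely many contributing subgraphs of indefinite sign. We show that, apart
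from seven small graphs, their total contribution is nonnegative. The seven
graphs give a quadratic form, which we minimize exactly in each norm. Balancing
triangles against degrees is the idea behind the example in \cite{Sid};
conditions on quadratic forms of subgraph counts also appear, for the weak
property, in \cite{HKKV}.

Our results fall short of a full characterization: we do not treat graphs
without $4$-cycles, and in the cut norm we leave open the case
$\max(\alpha,\beta/2)=q$.

\section{Preliminaries}

\subsection{Graph limits and norms}

We use the notation of \cite{HomBook}. A {\it kernel} is a bounded symmetric
measurable function $U$ on $[0,1]^2$, or on the square of another standard
probability space. The kernels with values in $[-1,1]$ form the set $\WW_1$. We
write
\[
t(F,U)=\int\prod_{ij\in E(F)}U(x_i,x_j)\,dx,\qquad
\|U\|_\square=\sup_{X,Y}\Bigl|\int_{X\times Y}U\Bigr| .
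\]
A limit of $2$-colorings is described by a kernel $U\in\WW_1$, the two colors
having densities $(1+U)/2$ and $(1-U)/2$. Let $\sub(H,F)$ be the number of
subgraphs of $F$ isomorphic to $H$. Multiplying out, we get
\begin{equation}\label{EQ:P}
p(F,U):=\frac{t(F,1+U)+t(F,1-U)}2-1=\sum_H\sub(H,F)\,t(H,U),
\end{equation}
where $H$ runs over the graphs with a positive even number of edges. The graph
$F$ is common if and only if $p(F,U)\ge0$ for all $U\in\WW_1$.

We say that $F$ is {\it locally common in the norm $\|\cdot\|$} if there is an
$\eps>0$ such that $p(F,U)\ge0$ for all $U\in\WW_1$ with $\|U\|\le\eps$. For
$U\in\WW_1$ and $1\le r<\infty$ we have
\[
\|U\|_\square\le\|U\|_1\le\|U\|_r\le\|U\|_\infty,\qquad \|U\|_r^r\le\|U\|_1 .
\]
So all the norms $L_r$ with $r<\infty$ give the same notion, and we may take
$r=2$. The property in the cut norm implies the property in $L_2$, which implies
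the property in $L_\infty$. We need the following result.

\begin{theorem}[{\cite[Theorem 3.1]{CHL}}]\label{THM:K4}
A graph containing $K_4$ is not locally common in $L_\infty$.
\end{theorem}

\subsection{Subgraph densities}

Fix $U\in\WW_1$. We regard $U$ also as an operator on $L_2$, and denote its
operator norm by $\lambda$. From now on, $\|\cdot\|$ without a subscript is the
$L_2$ norm. Define
\[
d(x)=\int U(x,y)\,dy,\qquad V(x,y)=\int U(x,z)U(z,y)\,dz,
\]
\[
T(x)=\int U(x,y)V(x,y)\,dy .
\]
So $d$ is the degree function, and $T(x)$ is the density of triangles at $x$.
Let $\bar d$ and $\bar T$ be the means of $d$ and $T$, and let $d_0=d-\bar d$ and
$T_0=T-\bar T$. We put
\[
c=t(C_4,U)=\|V\|^2,\qquad \eta=c+\|d\|^2 .
\]
Since $c$ is the sum of the fourth powers of the eigenvalues, $\lambda^4\le c$.
By \cite[Lemma 8.12]{HomBook},
\begin{equation}\label{EQ:CUT}
\|U\|_\square^4\le c\le4\|U\|_\square .
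\end{equation}
Hence $\lambda\to0$ whenever $U\to0$ in any of our norms.

For a nonempty finite set $S$ of nodes, let
\[
U_S(x)=\int\prod_{i\in S}U(x_i,y)\,dy .
\]
This is the factor obtained in a subgraph density by integrating out a node
with neighborhood $S$.

\begin{lemma}\label{LEM:US}
We have $\|U_S\|^2=\int V^{|S|}\le\eta$. Furthermore, if $z\in S$, then
$\int U_S^2\,dx_z\le\lambda^2$ for all values of the other variables.
\end{lemma}

\begin{proof}
Both $\|U_S\|^2$ and $\int V^{|S|}$ are equal to $t(K_{2,|S|},U)$. This is
$\|d\|^2$ if $|S|=1$, and at most $c$ if $|S|\ge2$, since $|V|\le1$. As a function
of $x_z$, $U_S$ is the image under $U$ of a function bounded by $1$, which gives
the second assertion.
\end{proof}

\section{The leading terms}

In this section $F$ is a $K_4$-free graph containing a $4$-cycle, with
parameters as in \eqref{EQ:AB}. Put
\[
\mu=\frac{\Delta(m-3)}{m(m-1)},\qquad \nu=\frac{s}{2w}.
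\]
The constants implied by the $O$ notation in this section depend on $F$ only.

\begin{theorem}\label{THM:EXP}
For every $U\in\WW_1$,
\begin{align*}
p(F,U)={}&qc-\alpha\bar T^2-\beta\|T_0\|^2\\
&+\binom m2(\bar d+\mu\bar T)^2+w\|d_0+\nu T_0\|^2+R+O(\lambda\eta),
\end{align*}
where $0\le R=O\bigl(\int d^4+\int|V|^3\bigr)$.
\end{theorem}

\begin{proof}
We sort the terms of \eqref{EQ:P}. The first two claims dispose of most of them.

\begin{claim}\label{CL:TRIPLE}
If $H$ has three mutually nonadjacent nodes whose neighborhoods are not all
equal, then $|t(H,U)|\le2\lambda\eta$.
\end{claim}

Let the neighborhoods be $S_1,S_2,S_3$. We integrate out the three nodes and
bound all other factors by $1$, to get
$|t(H,U)|\le\int|U_{S_1}U_{S_2}U_{S_3}|$. Some node $z$ belongs to exactly one or
exactly two of the sets $S_i$.

Suppose that $z$ belongs to $S_3$ only. Integrating with respect to $x_z$ first,
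Lemma \ref{LEM:US} gives the bound $\lambda\int|U_{S_1}U_{S_2}|\le\lambda\eta$.

Suppose that $z$ belongs to $S_1$ and $S_2$ only. The function
$g=\int|U_{S_1}U_{S_2}|\,dx_z$ satisfies $0\le g\le\lambda^2$ and $\int g\le\eta$.
We may assume $\lambda>0$. Since $|U_{S_3}|\le\lambda+U_{S_3}^2/\lambda$, we get
\[
\int g\,|U_{S_3}|\le\lambda\int g+\lambda\|U_{S_3}\|^2\le2\lambda\eta .
\]

\begin{claim}\label{CL:PATH}
If $H$ has an induced path on four nodes, then $|t(H,U)|\le\lambda\eta$.
\end{claim}

Let the path be $u,i,j,v$, and let $S$ and $S'$ be the neighborhoods of $u$ and
$v$. Then $i\in S\setminus S'$ and $j\in S'\setminus S$. Integrate out $u$ and
$v$, and fix all remaining variables except $x_i$ and $x_j$. The integrand now
has the form $f(x_i)U(x_i,x_j)g(x_j)$, where $|f|\le|U_S|$ and $|g|\le|U_{S'}|$.
Its integral is at most $\lambda\|f\|\,\|g\|$ in absolute value. By the
Cauchy--Schwarz inequality in the other variables,
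$|t(H,U)|\le\lambda\|U_S\|\,\|U_{S'}\|\le\lambda\eta$.

\medskip

We write $+$ for disjoint union. Let $Y_j$ and $Z_j$ be obtained by completely
joining $j$ independent nodes to $K_1+K_2$ and to $K_2+K_2$, respectively. So
$Y_1$ is the paw and $Z_1$ is the bowtie.

\begin{claim}\label{CL:LIST}
Let $H$ be a $K_4$-free graph with an even number of edges, to which neither of
the previous claims applies. Then $H$ is one of the seven graphs
\begin{equation}\label{EQ:SEVEN}
K_2+K_2,\quad K_{1,2},\quad K_2+K_3,\quad Y_1,\quad K_3+K_3,\quad Z_1,\quad C_4,
\end{equation}
or it belongs to one of the following families:

{\rm(i)} $K_{i,j}$ with $ij$ even, other than $K_{1,2}$ and $K_{2,2}$;

{\rm(ii)} $K_{i,j,l}$ with at most one of $i,j,l$ odd;

{\rm(iii)} $Y_j$ with $j\ge3$ odd;

{\rm(iv)} $Z_j$ with $j\ge2$.
\end{claim}

By a theorem of Seinsche \cite{Sei}, if a graph with at least two nodes has no
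induced path on four nodes, then either it or its complement is disconnected. So
$H$ is the complete join of one or more pieces, each of which is a single node or
a disconnected graph.

Consider a disconnected piece that has an edge. If it had three components, then
an endpoint of an edge, together with nodes from two other components, would
satisfy the hypothesis of Claim \ref{CL:TRIPLE}. So would two nonadjacent nodes of
one component, together with a node of another. Hence every piece is either
edgeless or the disjoint union of two complete graphs.

The clique numbers of the pieces add up to at most $3$. If there is just one
piece, then $H$ is $K_2+K_2$, $K_2+K_3$ or $K_3+K_3$. Otherwise $H$ is complete
bipartite, complete tripartite, $Y_j$ or $Z_j$. The parity of the number of edges
gives the list.

\medskip

Let $R$ be the part of the sum \eqref{EQ:P} that comes from the families
(i)--(iv). A star in (i) has density at most $\int d^4$. Every other graph in
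these families has two nonadjacent nodes with the same neighborhood $S$, where
$|S|\ge3$. So its density is at most $\|U_S\|^2\le\int|V|^3$ in absolute value.
This gives the upper bound on $R$. The lower bound is the main point.

\begin{claim}\label{CL:R}
$R\ge0$.
\end{claim}

The graphs in (i) and (iv) have nonnegative density: it is the integral of an
even power of some $U_S$ in the first case, and of a square in the second. We are
going to pay for the copies of the graphs (ii) and (iii) in $F$ with copies of
the graphs (i).

We use the following consequences of the absence of $K_4$. If two disjoint
nonempty node sets are completely joined in $F$, then at most one of them spans an
edge, and neither spans a triangle.

{\it Step 1.} Consider a copy of a graph in (ii) that is not of the form
$K_{1,2,j}$. Choose one of its classes $C$ of even size, and let $S$ be the union of
the other two. Then $|S|\ge4$. The density of this graph is at least
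$-\int U_S^{|C|}$, so it is paid for by the complete bipartite graph between $C$
and $S$.

No bipartite graph is used twice in this way. Indeed, $S$ is its only class that
spans an edge of $F$, and the triangle-free graph $F[S]$ has at most one spanning
complete bipartite subgraph. Note that the bipartite graphs used in this step have
no class of size $3$.

{\it Step 2.} Put $X(x_1,x_2,x_3)=U_{\{1,2,3\}}(x)$. Let $C$ be an independent
triple of nodes in $F$ with $n$ common neighbors. The copies of $K_{3,2}$ and
$K_{3,4}$ having $C$ as a class contribute
\[
\int\Bigl[\binom n2X^2+\binom n4X^4\Bigr]\ge\binom n3\int|X|^3 .
\]
The inequality is clear for $n\le3$, since $|X|\le1$. For $n\ge4$ it follows
from $4\binom n2\binom n4\ge\binom n3^2$. So $C$ can pass the amount $\int|X|^3$
to each triple of its common neighbors.

{\it Step 3.} Let $S$ be a triple of nodes that spans at least one edge of $F$ and
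has $n\ge2$ common neighbors. These neighbors are independent, so $S$ has
received $\binom n3\int|X|^3$ in Step 2. We assign to $S$ the following copies,
for all sets $C$ of its common neighbors:
\begin{itemize}
\item if $|C|\ge2$ is even, the complete bipartite graph between $C$ and $S$;
\item if $|C|\ge3$ is odd, this bipartite graph together with one edge of $F[S]$;
\item if $|C|\ge2$ is even and $F[S]$ has two edges, this bipartite graph
together with both of them. Here we use the weight $1/2$ if $|C|=2$.
\end{itemize}
The bipartite graphs in the first item were not used in Steps 1 and 2. The second
item accounts for every copy of a graph (iii) exactly once. The third item accounts
for every copy of $K_{1,2,j}$ ($j$ even) with total weight $1$, because a copy
of $K_{1,2,2}$ arises from two triples. So it suffices to show that the total
at $S$ is nonnegative.

Identify $S$ with $\{1,2,3\}$. Let $u$ and $v$ be the factors $U(x_i,x_j)$
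belonging to the edges of $F[S]$, where $v=0$ if there is only one edge. Put
\[
a_j=\binom njX^j,\qquad A=a_4+a_6+\cdots,\qquad B=a_3+a_5+\cdots .
\]
The total at $S$ is the integral of
\begin{equation}\label{EQ:TOTAL}
a_2\Bigl(1+\frac{uv}2\Bigr)+A(1+uv)+B(u+v)+|a_3| .
\end{equation}
Since $|u|,|v|\le1$, we have
\[
1+\frac{uv}2\ge\frac34(1+uv),\qquad |u+v|\le1+uv,\qquad 1\ge\frac{1+uv}2 .
\]
So \eqref{EQ:TOTAL} is at least $(1+uv)\bigl(E-\frac14a_2+\frac12|a_3|\bigr)$, where
\[
E=a_2+A-|B|=(1-|X|)^n-1+n|X| .
\]
The Bonferroni inequalities give $E\ge0$ and $E\ge a_2-|a_3|$. Thus
$E\ge\frac12(a_2-|a_3|)$, and \eqref{EQ:TOTAL} is nonnegative. This proves Claim
\ref{CL:R}.

\medskip

It remains to add up the graphs \eqref{EQ:SEVEN}. In the order listed, their
densities are
\[
\bar d^{\,2},\quad \bar d^{\,2}+\|d_0\|^2,\quad \bar d\bar T,\quad
\bar d\bar T+\langle d_0,T_0\rangle,\quad \bar T^2,\quad \bar T^2+\|T_0\|^2,\quad c .
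\]
The first two have $\binom m2$ copies in $F$ altogether, the next two have
$\Delta(m-3)$, and the next two have $D$. So the seven graphs contribute
\[
qc+\Bigl[\binom m2\bar d^{\,2}+\Delta(m-3)\bar d\bar T+D\bar T^2\Bigr]
+\Bigl[w\|d_0\|^2+s\langle d_0,T_0\rangle+b\|T_0\|^2\Bigr].
\]
Completing the two squares, we obtain the theorem.
\end{proof}

\section{Locally common graphs in three norms}

\begin{theorem}\label{THM:MAIN}
Let $F$ be a graph with $q\ge1$ cycles of length $4$, and let $\alpha$ and $\beta$
be given by \eqref{EQ:AB}.

\smallskip
{\rm(a)} $F$ is locally common in $L_\infty$ if and only if it is $K_4$-free.

\smallskip
{\rm(b)} For $1\le r<\infty$, $F$ is locally common in $L_r$ if and only if it is
$K_4$-free and $\beta<(4+2\sqrt2)q$.

\smallskip
{\rm(c)} If $F$ is $K_4$-free and $\max(\alpha,\beta/2)<q$, then it is locally
common in the cut norm. If $F$ contains $K_4$ or $\max(\alpha,\beta/2)>q$, then it
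is not.
\end{theorem}

\begin{proof}
By Theorem \ref{THM:K4}, we may assume that $F$ is $K_4$-free. Theorem
\ref{THM:EXP} suggests that everything depends on the sign of
\[
\Psi(U)=qc-\alpha\bar T^2-\beta\|T_0\|^2 .
\]
So we first determine how large the triangle densities can be, compared with
$c$. Put $\kappa=1/(4+2\sqrt2)$.

\begin{claim}\label{CL:T1}
$\bar T^2+2\|T_0\|^2\le\|U\|_\infty^2\,c$.
\end{claim}

The orthogonal projection of the kernel $U(x,y)V(x,y)$ onto the space of kernels
of the form $f(x)+f(y)$ is $\bar T+T_0(x)+T_0(y)$. The squared norm of this
projection is the left side, and the squared norm of the kernel is at most the
right side.

\begin{claim}\label{CL:T2}
If $U\in\WW_1$ and $\|U\|=\rho$, then $|\bar T|\le\rho\sqrt c$ and
$\|T\|\le(\sqrt\kappa+4\sqrt\rho)\sqrt c$.
\end{claim}

The first bound follows from $\bar T=\langle U,V\rangle$. For the second, assume
$\rho>0$, and write $K_x$ for the row $K(x,\cdot)$ of a function $K$ of two
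variables. The set $I=\{x:\|U_x\|^2\ge\rho\}$ has measure at most $\rho$. On its
complement $J$ we have $|T(x)|\le\sqrt\rho\,\|V_x\|$, so the restriction of $T$ to
$J$ has norm at most $\sqrt{\rho c}$.

Let $A$, $G$ and $B$ be the restrictions of $U$ to $I\times I$, $I\times J$ and
$J\times J$. Products of these will mean operator products. Then
\begin{equation}\label{EQ:BLOCK}
c=\|A^2+GG^*\|^2+2\|AG+GB\|^2+\|G^*G+B^2\|^2 .
\end{equation}
Here $\langle A^2,GG^*\rangle=\|AG\|^2$ and $\langle G^*G,B^2\rangle=\|GB\|^2$. In
particular, $\|A^2\|$ and $\|GG^*\|$ are at most $\sqrt c$. Furthermore,
\[
\|GG^*\|^2+\|G^*G\|^2+\|B^2\|^2=2\|G^*G\|^2+\|B^2\|^2\ge2\sqrt2\,\|GB\|^2 .
\]
Expanding \eqref{EQ:BLOCK}, we get
\begin{equation}\label{EQ:KAPPA}
c\ge4\|AG\|^2+4\langle AG,GB\rangle+\frac1\kappa\|GB\|^2
\ge\frac1\kappa\|GB+2\kappa AG\|^2 .
\end{equation}

Now let $x\in I$. We split the triangles at $x$ according to the number of their
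other nodes in $I$, and use that
$\langle A_x,(GG^*)_x\rangle=\langle(AG)_x,G_x\rangle$. This gives
\begin{align*}
T(x)&=\langle(GB)_x,G_x\rangle+2\langle A_x,(GG^*)_x\rangle+\langle A_x,(A^2)_x\rangle\\
&=\bigl\langle(GB+2\kappa AG)_x,G_x\bigr\rangle
+\bigl\langle A_x,(A^2+(2-2\kappa)GG^*)_x\bigr\rangle .
\end{align*}
We have $\|G_x\|\le1$ and $\|A_x\|\le\sqrt\rho$. So by \eqref{EQ:KAPPA}, the
restriction of $T$ to $I$ has norm at most $\sqrt{\kappa c}+3\sqrt{\rho c}$. This
proves Claim \ref{CL:T2}.

\medskip

We can now show that the conditions are sufficient. Let
$Q=(\bar d+\mu\bar T)^2+\|d_0+\nu T_0\|^2$. By Claim \ref{CL:T1} we have
$\|T\|^2\le c$, and hence $\|d\|^2\le2Q+2(\mu^2+\nu^2)c$. So $\eta=O(Q+c)$, and
Theorem \ref{THM:EXP} gives, for all sufficiently small $\lambda$,
\begin{equation}\label{EQ:LOWER}
p(F,U)\ge\Psi(U)+Q-O\bigl(\lambda(Q+c)\bigr)\ge\Psi(U)-O(\lambda c).
\end{equation}
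By Claims \ref{CL:T1} and \ref{CL:T2},
\[
\Psi(U)\ge\begin{cases}
\bigl(q-o(1)\bigr)c&\text{as }\|U\|_\infty\to0,\\
\bigl(q-\kappa\max(0,\beta)-o(1)\bigr)c&\text{as }\|U\|_2\to0,\\
\bigl(q-\max(0,\alpha,\beta/2)\bigr)c&\text{for all }U\in\WW_1 .
\end{cases}
\]
Since $\lambda\to0$ as $U\to0$ in each of the three norms, the positive assertions of
(a), (b) and (c) follow from \eqref{EQ:LOWER}.

For the converse, we need kernels that tend to $0$ in the cut norm and have
triangle density as large as Claim \ref{CL:T1} allows. The following construction is a
variant of the Steiner equiangular tight frames of Fickus, Mixon and Tremain
\cite{FMT}, with independent signs in place of Hadamard matrices. We indicate the
kernel to which $d$, $V$, $T$ and $c$ refer by a superscript.

\begin{claim}\label{CL:PLANE}
For every prime power $k$ there is a kernel $P\in\WW_1$ such that $d^P=0$, the
function $T^P$ is constant, and, as $k\to\infty$,
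\[
T^P\sim k^{-1},\qquad c^P\sim k^{-2},\qquad\int|V^P|^3=O(k^{-3}).
\]
\end{claim}

Take a projective plane of order $k$, with $N=k^2+k+1$ points. The underlying
probability space consists of the pairs $(a,\sigma)$, where $a$ is a point and
$\sigma$ assigns a sign to each line, with the uniform distribution. Put
\[
P\bigl((a,\sigma),(a',\sigma')\bigr)=\begin{cases}
\sigma(\ell)\sigma'(\ell)&\text{if $a\ne a'$ and $\ell$ is the line $aa'$},\\
0&\text{if $a=a'$}.
\end{cases}
\]
Clearly $d^P=0$.

If $a\ne a'$, then an intermediate point contributes to $V^P$ only if it is one of
the other $k-1$ points of the line $aa'$. So on this part of the space
$V^P=\frac{k-1}NP$, and therefore $T^P=\frac{k-1}N(1-\frac1N)$.

If $a=a'$, then $V^P=\frac kN\sum_{\ell\ni a}\sigma(\ell)\sigma'(\ell)$. The
integral of $(V^P)^2$ over this part is $k^2(k+1)/N^3=O(k^{-3})$. Since
$|V^P|\le1$, the claim follows.

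\begin{claim}\label{CL:TRANSFER}
For every $M\in\WW_1$ there are kernels $U_k\in\WW_1$, indexed by the large prime
powers $k$, such that
\[
\|U_k\|_\square\to0,\qquad\limsup\|U_k\|_2\le\|M\|_2,\qquad k^2p(F,U_k)\to\Psi(M).
\]
\end{claim}

Put $g=-\mu\bar T^M-\nu T_0^M$, let $\bar g$ be its mean, and define
$L(x,y)=(g(x)+g(y)-\bar g)/k$. On the product of the spaces of $M$ and $P$, let
\[
U_k\bigl((x,\xi),(y,\zeta)\bigr)=(1-k^{-1/2})\,M(x,y)P(\xi,\zeta)+L(x,y).
\]
Since $L=O(1/k)$ uniformly, $U_k\in\WW_1$ for large $k$, and
$\limsup\|U_k\|_2\le\|M\|_2$.

Because $d^P=0$, the two summands of $U_k$ annihilate each other as operators. So
for $U=U_k$ we have, uniformly,
\[
d=g/k,\qquad V=(1-k^{-1/2})^2\,V^M\otimes V^P+O(k^{-2}),\qquad kT\to T^M .
\]
It follows that $k^2c\to c^M$, and hence $\lambda\to0$ and $\|U_k\|_\square\to0$ by
\eqref{EQ:CUT}. Also, $\eta=O(k^{-2})$ and $\int d^4+\int|V|^3=O(k^{-3})$. By the
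choice of $g$, the two squares in Theorem \ref{THM:EXP} are $o(k^{-2})$. That
theorem now gives $k^2p(F,U_k)\to\Psi(M)$, which proves Claim \ref{CL:TRANSFER}.

\medskip

It remains to choose $M$. For $M=1$ we have $\Psi(M)=q-\alpha$. Next, split
$[0,1]$ into two halves, and let $M$ be $1$ inside the first half, $-1$ inside the
second, and $0$ between them. Then $c^M=1/8$, and $T^M$ is $1/4$ on one half and
$-1/4$ on the other. So $\Psi(M)=(q-\beta/2)/8$. By Claim \ref{CL:TRANSFER}, this
completes the proof of (c).

For (b), let $\theta>0$ be small, let $I$ be a set of measure $\theta$ with
complement $J$, and put $\gamma=(\sqrt2\,\theta)^{1/2}$. Let $M$ be $0$ inside $I$,
$\gamma$ inside $J$, and $1$ between $I$ and $J$. As $\theta\to0$, we have
$\|M\|_2\to0$. Furthermore, $T^M=\gamma(1-\theta)^2$ on $I$, and
$T^M=O(\theta^{3/2})$ on $J$. Hence
\[
(\bar T^M)^2=O(\theta^3),\qquad\|T_0^M\|^2\sim\theta\gamma^2=\sqrt2\,\theta^2 .
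\]
The $4$-cycles have density
\[
c^M\sim2\theta^2+4\theta\gamma^2+\gamma^4=(4+4\sqrt2)\,\theta^2 .
\]
So $\Psi(M)/c^M\to q-\kappa\beta$. If $\kappa\beta>q$, then Claim
\ref{CL:TRANSFER} shows that $F$ is not locally common in $L_2$. Finally,
$\kappa\beta=q$ is impossible, since $\beta$ is rational and $\kappa$ is not.
\end{proof}

A common graph is locally common in every norm, so the theorem has the following
global consequence.

\begin{corollary}
Every common graph containing a $4$-cycle satisfies $\alpha\le q$ and $\beta\le2q$.
\end{corollary}

If $F$ is triangle-free, then $\alpha=\beta=0$, and the conditions hold; in this
case $F$ has girth $4$, and the conclusion is essentially that of \cite{FW}. It is
less obvious that the conditions also hold at the other extreme.

\begin{corollary}
Let $F$ be a $K_4$-free graph containing a $4$-cycle, in which every edge lies in a
triangle. Then $F$ is locally common in the cut norm.
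\end{corollary}

This applies, for example, to all complete tripartite graphs with at least four
nodes.

\begin{proof}
Let $h$ be the number of pairs of triangles with a common edge. Each such pair
forms a $4$-cycle with a chord, and no $4$-cycle has two chords, so $h\le q$. Since
$D=\binom\Delta2-h$, $\Delta\ge m/3$ and $m>3$, we have
\[
\alpha=h+\frac\Delta2\Bigl(1-\frac{\Delta(5m-9)}{m(m-1)}\Bigr)<h\le q .
\]

Let the node $v$ have degree $d_v\ge2$ and lie in $\Delta_v\ge d_v/2$ triangles. Then
\[
s=\sum_v\Delta_v(d_v-2),\qquad w=\sum_v\binom{d_v}2,\qquad
b=\sum_v\binom{\Delta_v}2-2h .
\]
By the Cauchy--Schwarz inequality,
\[
\beta\le\sum_v\frac{\Delta_v^2(d_v-2)^2}{2d_v(d_v-1)}-b
=2h+\sum_v\frac{\Delta_v}2\Bigl(1-\frac{\Delta_v(3d_v-4)}{d_v(d_v-1)}\Bigr).
\]
Every term of the last sum is nonpositive. It is negative if $d_v\ge3$, which
happens for some $v$. So $\beta<2q$, and Theorem \ref{THM:MAIN}(c) applies.
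\end{proof}

We conclude by separating the notions, which answers two of the questions at the
end of \cite{CHL}.

\begin{prop}
None of the following implications can be reversed:
\begin{gather*}
\text{common}\ \Rightarrow\ \text{locally common in the cut norm}\\
\Rightarrow\ \text{locally common in }L_2\ \Rightarrow\ \text{locally common in }L_\infty .
\end{gather*}
\end{prop}

\begin{proof}
For the first implication we use a known type of non-common graph; see
\cite{JST,Fox}. Attach a pendant path of length $6$ to the Gr\"otzsch graph. The
resulting graph is connected, triangle-free and $4$-chromatic, it contains a
$4$-cycle, and it has $17$ nodes and $26$ edges. By Theorem \ref{THM:MAIN}(c), it
is locally common in the cut norm. In the coloring where the red edges form three
disjoint cliques of equal size, its monochromatic density tends to
$3^{-16}<2^{-25}$. So it is not common.

For the second, delete an edge from $K_4$, and attach a pendant path of length $5$
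at a node of degree $2$. Here $q=1$, $\alpha=49/45$ and $\beta=25/56$. So this graph
is locally common in $L_2$, but not in the cut norm.

For the third, take the disjoint union of a $4$-cycle and $28$ triangles, and
attach a pendant edge at each node of each triangle. Here $q=1$, $s=84$, $w=256$ and
$b=0$, so $\beta=441/64>4+2\sqrt2$. This graph is locally common in $L_\infty$, but
not in $L_2$.
\end{proof}

\section{Open problems}

What happens in the cut norm if $\max(\alpha,\beta/2)=q$? This case does occur, for
example if the path in our second example is shortened to length $4$. To decide it,
one would need to know how fast equality can be approached in Claim \ref{CL:T1}.
This is closely related to the existence of large real equiangular tight frames.

Is there an analogue of Theorem \ref{THM:MAIN} for graphs whose shortest even cycle
is longer? If this cycle has length $2j$ and the shortest odd cycle has length
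$j+1$, then we expect the odd cycles of length $j+1$ to play the role of the
triangles. What replaces the constant $4+2\sqrt2$?

Finally, the neighborhoods in our results depend on $F$, and they say nothing about
colorings far from the random one. In particular, it remains open whether every
bipartite graph is common.

\end{document}
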